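\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.}~~}{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\su}{\mathrm{su}}
\newcommand{\lam}{\lambda}

\title{Conical eigenvalue intersections and controllability of
quantum systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boscain, Gauthier, Rossi and Sigalotti proved that a closed $n$-level quantum
system with at least two inputs is Lie-bracket generating whenever its spectrum
is conically connected. We give a short proof of their theorem, based on linear
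algebra and the inverse function theorem. A conical intersection produces a copy
of $\su(2)$ in the Lie algebra of the system, and this copy follows the
eigenspaces as the control varies. No non-resonance property, analytic
perturbation theory or adiabatic theorem is needed.

We also show that the same two steps give approximate controllability in
infinite dimension, without Lie--Galerkin approximations.
\end{abstract}

\section{Introduction}

This paper is concerned with the controlled Schr\"odinger equation
\begin{equation}\label{eq-0}
i\dot\psi(t)=H(u(t))\psi(t),\qquad H(u)=H_0+u_1H_1+\dots+u_mH_m,
\end{equation}
on the unit sphere of a complex Hilbert space $\HH$. The operators $H_l$ are
self-adjoint and the control ranges over a set $U\subset\R^m$. One speaks of
exact controllability when any state can be driven to any other, and of
approximate controllability when this can be done up to an arbitrarily small
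error.

If $\HH=\C^n$, controllability is decided by the Lie algebra $\g$ generated by
the matrices $iH(u)$, $u\in U$ \cite{JS}. Boscain, Gauthier, Rossi and
Sigalotti \cite{BGRS} discovered that $\g$ can be identified from the shape of
the energy surfaces alone. If $m\ge2$ and the spectrum is \emph{conically
connected} (Definition~\ref{d-connected} below), then $\g$ contains $\su(n)$.
Under the same spectral hypothesis they obtained approximate controllability in
infinite dimension.

Their proof has three ingredients. Analyticity of the eigenvalues, Rellich's
theorem and a measure-theoretic argument provide a control value at which the
spectral gaps are non-resonant. An adiabatic theorem through eigenvalue
crossings \cite{teufel} shows that the graph of couplings between the
eigenvectors is connected. A controllability criterion from \cite{weak} then
applies. The result was extended to weakly conical and overlapping
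intersections in \cite{LBS} (we rely on the account of that work in
\cite{static}). In \cite{static}, for $m=2$, the couplings are obtained by
parallel transport of spectral projections instead of the adiabatic theorem.
The non-resonance lemma and the criterion of \cite{weak} are still used there.

Our proof uses none of the three ingredients. Let $E_j(u)$ be the plane spanned
by the $j$-th and $(j+1)$-th eigenvectors of $H(u)$. We show that
\begin{itemize}
\item $\g$ contains $\su(E_j(u))$ when $u$ is a conical intersection of these
two levels and the other levels are simple;
\item the validity of the inclusion $\su(E_j(u))\subset\g$ is locally constant
in $u$.
\end{itemize}
Hence all these inclusions hold at one and the same $u$, where the algebras
$\su(E_j(u))$ generate $\su(n)$. Both facts come from a single observation:
$H(u)$ can be block-diagonalized locally \emph{by exponentials of elements
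of $\g$}.

The tools behind this observation are known. The submersion in
Lemma~\ref{l-normal} is the one underlying the slice theorem for the adjoint
action of a compact group \cite{DK}. With $\mathrm{u}(n)$ in place of $\g$ it
gives an exact Schrieffer--Wolff transformation, which is derived from the
inverse function theorem in \cite{PFVP}. An infinitesimal relative of the
lemma, namely that the counterdiabatic Hamiltonian lies in the dynamical Lie
algebra, appears in \cite{PDMW}. The first-order description of conical
intersections in Lemma~\ref{l-cone} corresponds to the conicity matrix of
\cite{BCMS}. What we add is the use of these tools to produce and transport the
algebras $\su(E_j(u))$.

\medskip
The paper is organized as follows. Section~\ref{s-finite} contains the complete
proof of the finite-dimensional theorem (Theorem~\ref{t-main}).
Section~\ref{s-infinite} adapts the argument to infinite dimension
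(Theorem~\ref{t-infinite}). The equivalence between approximate and exact
controllability, also established in \cite{BGRS}, is a separate question and is
not discussed here.

\section{Exact controllability in finite dimension}\label{s-finite}

\subsection{Definitions and notation}\label{s-basic}

Throughout this section $\HH=\C^n$, $n\geq2$, and we work under the following
assumption.
\begin{itemize}
\item[\bf (A)] The set $U\subset\R^m$ is nonempty, open and connected,
$m\ge 2$, and $H(u)=H_0+\sum_{l=1}^m u_lH_l$ with $H_0,\dots,H_m$ Hermitian.
\end{itemize}
The propagator of \eqref{eq-0} solves the lifted system
\begin{equation}\label{eq-lift}
i\dot g(t)=H(u(t))g(t),\qquad g(t)\in \mathrm{U}(n).
\end{equation}
We write $\g=\mathrm{Lie}\{iH(u)\mid u\in U\}\subset\mathrm{u}(n)$. To pass
from $\g$ to controllability we use the classical theorem of Jurdjevic and
Sussmann \cite{JS}: \emph{a right-invariant control system on a compact
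connected Lie group is exactly controllable if its vector fields generate the
Lie algebra of the group.}

Let $\lam_1(u)\le\dots\le\lam_n(u)$ be the eigenvalues of $H(u)$, repeated
according to multiplicity. They are continuous in $u$, so the sets
\[
C_j=\{u\in U\mid \lam_j(u)=\lam_{j+1}(u)\},\qquad 1\le j\le n-1,
\]
are closed in $U$. The next two definitions are those of \cite{BGRS}.

\begin{definition}\label{d-conical}
A point $\bar u\in C_j$ is a \emph{conical intersection} between $\lam_j$ and
$\lam_{j+1}$ if the eigenvalue $\lam_j(\bar u)$ is exactly double and, for some
$c>0$, every unit vector $v\in\R^m$ satisfies
\begin{equation}\label{eq-cone}
\lam_{j+1}(\bar u+tv)-\lam_j(\bar u+tv)>ct\qquad\mbox{for all small }t>0.
\end{equation}
\end{definition}

\begin{definition}\label{d-connected}
The spectrum of $H(\cdot)$ is \emph{conically connected} if, for each $j$, the
set $C_j$ consists of conical intersections and contains a point $\bar u_j$ at
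which all eigenvalues $\lam_l$, $l\ne j,j+1$, are simple.
\end{definition}

Put $C_0=C_n=\emptyset$ and
\[
U_j=U\setminus(C_{j-1}\cup C_{j+1}).
\]
On this open set the pair $\lam_j,\lam_{j+1}$ is separated from the rest of the
spectrum, so the corresponding eigenvectors span a well-defined plane $E_j(u)$.
Note that $U_j$ contains the conical intersections between $\lam_j$ and
$\lam_{j+1}$.

For a finite-dimensional subspace $E$, we denote by $\su(E)$ the Lie algebra of
traceless skew-Hermitian operators on $E$, extended by zero on $E^\perp$. If
$X$ is skew-Hermitian and preserves $E$, then $X_E\in\su(E)$ is the traceless
part of $X|_E$. Operators are measured in the operator norm.

\subsection{From conical connectedness to the Lie-bracket generating condition}

We prove the following statement, which is Theorem~8 of \cite{BGRS}.

\begin{theorem}\label{t-main}
Assume {\bf (A)} and let the spectrum of $H(\cdot)$ be conically connected.
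Then $\g=\su(n)$ if $H_0,\dots,H_m$ are all traceless, and $\g=\mathrm{u}(n)$
otherwise. Accordingly, \eqref{eq-lift} is exactly controllable in
$\mathrm{SU}(n)$ or in $\mathrm{U}(n)$.
\end{theorem}

The proof relies on two lemmas. Recall that for $K\in\g$ the map
$X\mapsto e^KXe^{-K}=e^{\mathrm{ad}_K}X$ sends $\g$ onto itself.

\begin{lemma}\label{l-normal}
Let $\bar u\in U_j$, $E=E_j(\bar u)$ and
$\z=\{Z\in\g\mid [Z,H(\bar u)]=0\}$. For $u$ near $\bar u$ there exist
$K(u)\in\g$ and $Z(u)\in\z$, smooth in $u$, such that
\begin{equation}\label{eq-normal}
E_j(u)=e^{K(u)}E,\qquad \lam_{j+1}(u)-\lam_j(u)=2\|Z(u)_E\|.
\end{equation}
\end{lemma}

\begin{proof}
Set $A=iH(\bar u)\in\z$. The endomorphism $\mathrm{ad}_A$ of $\g$ is
skew-symmetric for the scalar product $-\mathrm{tr}(XY)$ and has kernel $\z$,
so $\g=[\g,A]\oplus\z$. The map
\[
\g\times\z\to\g,\qquad (K,Z)\mapsto e^KZe^{-K},
\]
has differential $(K,Z)\mapsto[K,A]+Z$ at $(0,A)$, which is therefore onto. By
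the inverse function theorem the map has a smooth local right inverse sending
$A$ to $(0,A)$. Applying it to $iH(u)$, we get
\[
iH(u)=e^{K(u)}Z(u)e^{-K(u)},\qquad Z(\bar u)=iH(\bar u).
\]
The Hermitian matrix $-iZ(u)$ has the same eigenvalues as $H(u)$. It commutes
with $H(\bar u)$, so it preserves $E$ and $E^\perp$. At $u=\bar u$, exactly
$j-1$ of its eigenvalues on $E^\perp$ lie strictly below its two eigenvalues on
$E$, and the others lie strictly above. By continuity this persists near
$\bar u$. Hence its eigenvalues on $E$ are $\lam_j(u)$ and $\lam_{j+1}(u)$, and
\eqref{eq-normal} follows.
\end{proof}

\begin{lemma}\label{l-cone}
A conical intersection $\bar u$ between $\lam_j$ and $\lam_{j+1}$ is an
isolated point of $C_j$. If the other eigenvalues of $H(\bar u)$ are simple,
then $\su(E_j(\bar u))\subset\g$.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{l-normal}, let $f(u)=Z(u)_E$. By
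\eqref{eq-normal}, the zeros of $f$ near $\bar u$ are the points of $C_j$. By
\eqref{eq-cone}, $2\|f'(\bar u)v\|\ge c$ for every unit vector $v$. Thus
$f'(\bar u)$ is injective, and $\bar u$ is an isolated zero of $f$.

Since $m\ge2$, we may consider $X=\partial_{u_1}Z(\bar u)$ and
$Y=\partial_{u_2}Z(\bar u)$. They belong to $\z$, and $X_E$, $Y_E$ are linearly
independent by the injectivity of $f'(\bar u)$. If the other eigenvalues are
simple, then $X-X_E$ and $Y-Y_E$ act as scalars on every eigenspace of
$H(\bar u)$, so they commute with each other and with $\su(E)$. Therefore $\g$
contains
\[
W:=[X,Y]=[X_E,Y_E],\qquad [X,W]=[X_E,W],\qquad [Y,W]=[Y_E,W].
\]
These three matrices span $\su(E)\cong(\R^3,\times)$. Indeed, if $x,y\in\R^3$
are independent and $w=x\times y$, then $w\neq0$ and $x\times w$, $y\times w$
form a basis of $w^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
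By Lemma~\ref{l-cone} the closed sets $C_j$ are discrete. Since $m\ge2$,
removing a closed discrete set does not disconnect $U$, so each $U_j$ is
connected. Consider the property
\begin{equation}\label{eq-incl}
\su(E_j(u))\subset\g.
\end{equation}
For $u$ near any $\bar u\in U_j$, Lemma~\ref{l-normal} gives
$\su(E_j(u))=e^{K(u)}\su(E_j(\bar u))e^{-K(u)}$ with $K(u)\in\g$. Hence
\eqref{eq-incl} holds at $u$ if and only if it holds at $\bar u$. By
Lemma~\ref{l-cone} it holds at $\bar u_j$, and so it holds on all of $U_j$.

Now fix $u\in U\setminus\bigcup_jC_j$ and use an orthonormal eigenbasis of
$H(u)$, ordered by increasing eigenvalue. By \eqref{eq-incl}, the complex Lie
algebra $\g+i\g$ contains the elementary matrices $e_{j,j+1}$ and $e_{j+1,j}$
for all $j$, and these generate $\mathrm{sl}(n,\C)$. Thus $\su(n)\subset\g$. As
$\su(n)$ has codimension one in $\mathrm{u}(n)$, the traces of $H_0,\dots,H_m$
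determine $\g$ as stated. Controllability follows from the Jurdjevic--Sussmann
theorem.
\end{proof}

\begin{remark}\label{r-general}
{\rm The same proof gives $\su(n)\subset\g$ under weaker hypotheses. The map
$H(\cdot)$ may be any $C^1$ map on $U$, affine or not. Conical connectedness
may be replaced by the following condition: each $C_j$ is discrete and contains
a point $\bar u_j$ at which the eigenvalues $\lam_l$, $l\ne j,j+1$, are simple
and $\lam_{j+1}-\lam_j$ is not $o(|u-\bar u_j|)$. Indeed, in this case
$f'(\bar u_j)\ne0$. If $f$ took its values in a line, it would vanish on a
hypersurface through $\bar u_j$, which is excluded since $m\geq2$. So there are
again $X,Y\in\z$ with $X_E,Y_E$ independent, and the rest is unchanged. This
covers the weakly conical intersections of \cite{LBS} when they do not
overlap.}
\end{remark}

\section{Approximate controllability in infinite dimension}\label{s-infinite}

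Let now $\HH$ be separable and infinite-dimensional. As in \cite{BGRS}, we
assume the following.
\begin{itemize}
\item[\bf (A$^\infty$)] The set $U\subset\R^m$ is nonempty, open and connected,
$m\ge2$, and $H(u)=H_0+\sum_{l=1}^m u_lH_l$, where $H_0$ is self-adjoint and
bounded from below and $H_1,\dots,H_m$ are self-adjoint and bounded.
\item[\bf (B)] The spectrum of $H_0$ consists of eigenvalues of finite
multiplicity and has no accumulation point.
\end{itemize}
Each $H(u)$ then has an orthonormal basis of eigenvectors, with eigenvalues
$\lam_1(u)\le\lam_2(u)\le\cdots$ that are continuous in $u$ and tend to
infinity. The definitions of Section~\ref{s-basic} apply with $j$ ranging over
all positive integers. For $v\in\R^m$ we set $B_v=\sum_{l=1}^m v_lH_l$.

The next statement is Theorem~13 of \cite{BGRS}, in the stronger form given in
Remark~16 there.

\begin{theorem}\label{t-infinite}
Assume {\bf (A$^\infty$)} and {\bf (B)}, and let the spectrum of $H(\cdot)$ be
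conically connected. Then the propagators of \eqref{eq-0} associated with
piecewise constant controls are strongly dense in the unitary group of $\HH$.
In particular, \eqref{eq-0} is approximately controllable.
\end{theorem}

\subsection{Some facts about the dynamical Lie algebra}

The setting of this subsection is known; see \cite{keyl}, and \cite{BB} for the
use of recurrence. Let $G$ be the strong closure, in the unitary group, of the
set of finite products of operators $e^{-itH(u)}$ with $t\ge0$ and $u\in U$.
Given $u$, simultaneous Dirichlet approximation of the eigenvalues yields times
$t_k\to\infty$ with $e^{-it_kH(u)}\to I$ strongly. Hence
$e^{itH(u)}=\lim_k e^{-i(t_k-t)H(u)}\in G$ for $t\ge0$, and $G$ is a group.
Define
\[
\g=\{X\mbox{ bounded and skew-adjoint}\mid e^{tX}\in G\mbox{ for all }t\in\R\}.
\]
This set is invariant under conjugation by $G$. It is a real Lie algebra, by
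the product formulas for $e^{X+Y}$ and $e^{[X,Y]}$. It is closed under strong
limits of bounded sequences, as one sees from the exponential series.

For $u,u+v\in U$, the operator $H(u+v)-H(u)$ is essentially self-adjoint on the
domain of $H_0$, with closure $B_v$. Trotter's formula
\cite[Theorem~VIII.31]{RS} therefore gives the strong limit
\[
e^{itB_v}=\lim_{k\to\infty}\big(e^{itH(u+v)/k}e^{-itH(u)/k}\big)^k\in G.
\]
By linearity $iB_v\in\g$ for all $v\in\R^m$. Consequently, for $u\in U$ and
real $w\in L^1(\R)$, the strong integral
\begin{equation}\label{eq-filter}
T_w=\int_\R w(t)\,e^{itH(u)}\,iB_v\,e^{-itH(u)}\,dt
\end{equation}
belongs to $\g$: use Riemann sums when $w$ is continuous with compact support,
and then density in $L^1$. In an eigenbasis of $H(u)$ its entries are
\[
(T_w)_{ab}=i\,\hat w(\lam_a-\lam_b)\,(B_v)_{ab},\qquad
\hat w(\omega)=\int_\R w(t)e^{it\omega}\,dt .
\]

Finally, let $P(u)$ be the orthogonal projection onto $E_j(u)$, for $u\in U_j$.
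Locally $P(u)=\frac1{2\pi i}\oint(z-H(u))^{-1}dz$, with a fixed contour
enclosing only $\lam_j$ and $\lam_{j+1}$. Hence $P(\cdot)$ is smooth in norm.
Set $p_a=1$ for $a\in\{j,j+1\}$ and $p_a=0$ otherwise. Differentiating the
contour integral and taking residues, we find
\begin{equation}\label{eq-dP}
(\partial_vP)_{ab}=\frac{p_b-p_a}{\lam_b-\lam_a}\,(B_v)_{ab}
\quad\mbox{if }p_a\ne p_b,\qquad (\partial_vP)_{ab}=0\quad\mbox{otherwise.}
\end{equation}

\subsection{Proof of Theorem~\ref{t-infinite}}

The two steps of Section~\ref{s-finite} correspond to two choices of $w$ in
\eqref{eq-filter}.

\begin{lemma}\label{l-cone-infty}
The conclusions of Lemma~\ref{l-cone} hold under {\bf (A$^\infty$)} and
{\bf (B)}.
\end{lemma}

\begin{proof}
In \eqref{eq-filter} take $u=\bar u$ and $w=\frac1k\mathbf{1}_{[0,k]}$. The
operators $T_w$ are bounded by $\|B_v\|$. As $k\to\infty$ they converge on each
eigenvector, hence strongly, to
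\[
Z_v=i\sum_\lam Q_\lam B_vQ_\lam ,
\]
where the $Q_\lam$ are the eigenprojections of $H(\bar u)$. Thus $Z_v\in\g$.

Let $E=E_j(\bar u)$ and $P=P(\bar u)$, and let $\psi_j,\psi_{j+1}$ be
orthonormal eigenvectors of $H(\bar u+v)$ for $\lam_j,\lam_{j+1}$. Since
$(I-P)\psi_a=O(|v|)$, the vectors $P\psi_j,P\psi_{j+1}$ form an orthonormal
basis of $E$ up to $O(|v|^2)$. Applying $P$ to the eigenvalue equation gives
\[
PB_vP\psi_a=\big(\lam_a(\bar u+v)-\lam_j(\bar u)\big)P\psi_a+O(|v|^2),
\qquad a=j,j+1.
\]
It follows that
\[
\lam_{j+1}(\bar u+v)-\lam_j(\bar u+v)=2\|(Z_v)_E\|+O(|v|^2).
\]
By \eqref{eq-cone} the linear map $v\mapsto(Z_v)_E$ is injective, so $\bar u$
is isolated in $C_j$. If the other eigenvalues are simple, the bracket
computation of Lemma~\ref{l-cone} applies to $X=Z_v$ and $Y=Z_{v'}$, for any
two independent vectors $v,v'$.
\end{proof}

\begin{lemma}\label{l-transport}
If $U_j$ is connected and $\su(E_j(u))\subset\g$ for one $u\in U_j$, then the
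same inclusion holds for every $u\in U_j$.
\end{lemma}

\begin{proof}
For an orthogonal projection $P$ of rank two, let
\[
d(P)=\sup\ \mathrm{dist}\big([PXP,PYP],\g\big),
\]
the supremum being over skew-adjoint $X,Y$ of norm at most one. The function
$d$ is Lipschitz and invariant under conjugation by $G$. Since $\g$ is closed
in norm, $d(P)=0$ exactly when $\su(\mathrm{ran}\,P)\subset\g$. It suffices to
show that $u\mapsto d(P(u))$ is constant on $U_j$.

Fix $u\in U_j$ and $v\in\R^m$. Let $\delta>0$ be the distance from
$\{\lam_j(u),\lam_{j+1}(u)\}$ to the rest of the spectrum. We use the generator
of the quasi-adiabatic continuation of \cite{HW,BMNS}. Choose a smooth, real,
odd function $\chi$ with $\chi(\omega)=1/\omega$ for $|\omega|\ge\delta$. Since
$\chi,\chi'\in L^2(\R)$, we have $i\chi=\hat w$ for some $w\in L^1(\R)$, and
$w$ is real because $\chi$ is real and odd. The operator $K=T_w\in\g$ satisfies
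$K_{ab}=(B_v)_{ab}/(\lam_b-\lam_a)$ whenever $p_a\ne p_b$. By \eqref{eq-dP},
$\partial_vP(u)=[K,P(u)]$, that is,
\[
P(u+tv)=e^{tK}P(u)e^{-tK}+O(t^2).
\]
As $e^{tK}\in G$, we obtain $d(P(u+tv))=d(P(u))+O(t^2)$. So all directional
derivatives of $d(P(\cdot))$ vanish on the connected open set $U_j$, and this
function is constant.
\end{proof}

We can now conclude. By Lemma~\ref{l-cone-infty} each $C_j$ is discrete, hence
countable, and each $U_j$ is connected. By Lemmas~\ref{l-cone-infty}
and~\ref{l-transport}, $\su(E_j(u))\subset\g$ for all $j$ and all $u\in U_j$.
Fix $u\in U\setminus\bigcup_jC_j$, let $\phi_1,\phi_2,\dots$ be an ordered
orthonormal eigenbasis of $H(u)$, and set
$V_N=\mathrm{span}\{\phi_1,\dots,\phi_N\}$. As in the proof of
Theorem~\ref{t-main}, $\su(V_N)\subset\g$. Hence $G$ contains
$\mathrm{SU}(V_N)$, acting trivially on $V_N^\perp$, for every $N$.

Given a unitary operator $\Upsilon$ and an integer $k$, the family
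$\Upsilon\phi_1,\dots,\Upsilon\phi_k$ can be approximated as closely as we wish
by an orthonormal family in some $V_N$ with $N>k$. The latter is the image of
$\phi_1,\dots,\phi_k$ under an element of $\mathrm{SU}(V_N)$. Since $G$ is
strongly closed, $\Upsilon\in G$. This proves Theorem~\ref{t-infinite}.
\hfill$\square$

\end{document}
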